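\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\cC{\mathcal C}
\def\cO{\mathcal O}

\title{A short proof of pathwise uniqueness for semilinear\\ stochastic wave equations with H\"older continuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Masiero and Priola. For semilinear stochastic abstract wave equations with a bounded $\alpha$-H\"older drift, $\alpha\in(2/3,1)$, pathwise uniqueness holds from every initial condition, and solutions depend on the initial condition in a Lipschitz way in the energy norm. We compare the conditional laws of two solutions by Duhamel's formula, and then pass to the solutions themselves by orthogonality of martingale differences. The only smoothing estimates involved concern first derivatives of the scalar Ornstein--Uhlenbeck semigroup. The proof uses no backward stochastic differential equation, no Zvonkin transformation and no interpolation theory.
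\end{abstract}

\section{Introduction}

We give a new proof of strong uniqueness for stochastic wave and plate equations with H\"older continuous nonlinearity. The model problem is
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t^2y(t,\zeta)=\partial_\zeta^2y(t,\zeta)+b(t,\zeta,y(t,\zeta))+\dot W(t,\zeta),\qquad t\in(0,T],\ \zeta\in(0,1),\\[2pt]
y(t,0)=y(t,1)=0,
\end{array}
\right.
\end{equation}
with given initial position and velocity. Here $\dot W$ is a space-time white noise, and $b$ is bounded and $\alpha$-H\"older continuous in $y$, with $\alpha\in(2/3,1)$. If the noise is removed, \eqref{model} may have several solutions. Masiero and Priola showed that the noise restores uniqueness. Their result was first stated in \cite{MP17}; we refer throughout to the corrected version \cite{MP}.

The theorem concerns the abstract equation $y''=-\Lambda y+B(t,y,y')+\dot W$ in a Hilbert space $U$. For $X=(y,y')$ this becomes
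\begin{equation}\label{eq}
dX_t=AX_t\,dt+GB(t,X_t)\,dt+G\,dW_t,\quad t\in[0,T],\qquad X_0=x\in H.
\end{equation}
Solutions take values in $H=U\times\mathcal D(\Lambda^{-1/2})$, which is larger than the energy space $K=\mathcal D(\Lambda^{1/2})\times U$. Theorem 6.3 of \cite{MP} states that two solutions driven by the same noise, with initial conditions $x_1,x_2\in H$ such that $x_1-x_2\in K$, satisfy
\begin{equation}\label{goal}
\sup_{t\in[0,T]}\E|X^1_t-X^2_t|_K^2\le c_T\,|x_1-x_2|_K^2 .
\end{equation}
In particular pathwise uniqueness holds for every $x\in H$. We prove this statement, under the same hypotheses, as Theorem \ref{main}.

The proof in \cite{MP} removes $B$ from \eqref{eq} by a change of unknown, in the spirit of the work of Da Prato and Flandoli \cite{DPF} on parabolic equations. It solves a $K$-valued Kolmogorov equation and bounds second derivatives of the solution in Hilbert--Schmidt norm, by interpolation of spaces of vector-valued functions. It then connects this solution to \eqref{eq} through an infinite dimensional forward-backward system and an approximation of the drift. The later treatment \cite{MP24} is also based on vector-valued infinite dimensional PDEs. Related transformations are used for damped equations in \cite{WZ}, \cite{AMP} and \cite{AB}. In finite dimension the exponent $2/3$ goes back to \cite{CdR}. Recently Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS} replaced Kolmogorov equations by stochastic sewing, four-point Gaussian estimates and Lasry--Lions approximation. They assume that $A$ is self-adjoint and negative, so their theorem does not cover \eqref{eq}.

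Our strategy is to leave the equation unchanged and to estimate conditional expectations first. Let $\E_s$ denote conditioning on the past up to time $s$, and set
\begin{equation}\label{beta}
\beta=\tfrac32(1-\alpha),\qquad\text{so that }\ \alpha>\tfrac23\iff\beta<\tfrac12 .
\end{equation}
In Section \ref{sec:OU} we show that the Ornstein--Uhlenbeck semigroup $P_t$ maps real H\"older functions to functions that are Lipschitz along $K$, with constant $Ct^{-\beta}$. In Section \ref{sec:cond} we transfer this bound to the nonlinear equation by Duhamel's formula, and obtain
\begin{equation}\label{weakintro}
\big|\E_s[B(t,X^1_t)-B(t,X^2_t)]\big|_U\le C(t-s)^{-\beta}\,|X^1_s-X^2_s|_K
\end{equation}
for small $t-s$. Since we compare two given solutions, the quantity to be estimated is finite from the start, and no fixed point argument or regularization of $B$ is needed. In Section \ref{sec:uniq} a dyadic decomposition shows that \eqref{weakintro} implies \eqref{goal} whenever $\beta<1/2$. This step replaces the second derivatives, the Hilbert--Schmidt estimate and the backward equation of \cite{MP}. The wave structure enters through the isometry property of $e^{tA}$ and through an explicit control, given in the Appendix.

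The individual tools are known. The derivative formula \eqref{bismut} and Duhamel's formula are classical (see \cite{DZ}, and \cite{WZ} for a derivative formula built from a control). Estimates such as those of Lemmas \ref{OU} and \ref{control} are in \cite{MP}, and the Gaussian inequality \eqref{gauss} is proved, up to a constant, in \cite[Lemma 3.3]{ABGS}. We give direct proofs. The dyadic argument in Lemma \ref{gronwall} is a particularly simple case of L\^e's stochastic sewing lemma \cite{Le,Le2}, which has a precursor in \cite{Da}; we prove it in full as well. Our contribution is to reduce \eqref{goal} to the first order estimate \eqref{weakintro}, and to prove that estimate directly. Because we sew the exact conditional increments of the difference of the two solutions, no approximation error has to be estimated in the sewing step.

\section{Notation and preliminaries}\label{sec:prel}

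Let $U$ be a real separable Hilbert space and let $T>0$.

\begin{Hypothesis}\label{H1}
The operator $\Lambda:\mathcal D(\Lambda)\subset U\to U$ is self-adjoint and positive, and it has a trace class inverse.
\end{Hypothesis}

Let $V=\mathcal D(\Lambda^{1/2})$, with norm $|\Lambda^{1/2}\cdot|_U$, and let $V'$ be the completion of $U$ for the norm $|\Lambda^{-1/2}\cdot|_U$. The Hilbert space $K=V\times U$ is continuously embedded in $H=U\times V'$. We set
\[
A(y,z)=(z,-\Lambda y),\quad (y,z)\in\mathcal D(A)=K,\qquad\qquad Ga=(0,a),\quad a\in U.
\]
The operator $A$ generates the wave group
\[
e^{tA}=\begin{pmatrix}\cos(t\Lambda^{1/2})&\Lambda^{-1/2}\sin(t\Lambda^{1/2})\\ -\Lambda^{1/2}\sin(t\Lambda^{1/2})&\cos(t\Lambda^{1/2})\end{pmatrix},\qquad t\in\R,
\]
which is strongly continuous and isometric both on $H$ and on $K$. We have $|Ga|_K=|a|_U$, and $G:U\to H$ is Hilbert--Schmidt by Hypothesis \ref{H1}.

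\begin{Hypothesis}\label{H2}
The drift $B:[0,T]\times H\to U$ is Borel and bounded. For some $\alpha\in(2/3,1)$, the maps $B(t,\cdot):H\to U$ are $\alpha$-H\"older continuous, uniformly in $t\in[0,T]$.
\end{Hypothesis}

For a function $f$ on $H$, with values in $\R$ or in $U$, we write
\[
\|f\|_{\alpha,K}=\sup_{x\in H}|f(x)|+\sup_{x\in H,\ k\in K\setminus\{0\}}\frac{|f(x+k)-f(x)|}{|k|_K^\alpha}.
\]
Let $\cC$ be the space of Borel functions $f:H\to\R$ with $\|f\|_{\alpha,K}<\infty$. Hypothesis \ref{H2} implies
\begin{equation}\label{N}
N:=\sup_{t\in[0,T]}\|B(t,\cdot)\|_{\alpha,K}<\infty .
\end{equation}
The letter $C$ denotes constants that depend only on $T$, $\alpha$, $\Lambda$ and $N$.

Let $(\Omega,\F,(\F_t),\P)$ be a stochastic basis carrying a cylindrical $(\F_t)$-Wiener process $W$ in $U$. We write $\E_s=\E[\,\cdot\,|\F_s]$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega;K)$. For a continuous adapted $H$-valued process $X$ and $0\le s\le t\le T$, put
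\[
I_{s,t}=\int_s^te^{(t-r)A}GB(r,X_r)\,dr,\qquad S_{s,t}=\int_s^te^{(t-r)A}G\,dW_r .
\]
The first is a Bochner integral in $K$, with $|I_{s,t}|_K\le N(t-s)$. The second is a centred Gaussian variable in $H$, independent of $\F_s$, with the same law as $S_{0,t-s}$. We call $X$ a \emph{(weak) mild solution} of \eqref{eq} if, almost surely, $X_t=e^{tA}x+I_{0,t}+S_{0,t}$ for $t\in[0,T]$. In this case
\begin{equation}\label{flow}
X_t=e^{(t-s)A}X_s+I_{s,t}+S_{s,t},\qquad 0\le s\le t\le T.
\end{equation}

Let $X^1,X^2$ be mild solutions on the same basis and with the same $W$, starting from $x_1,x_2\in H$ with $x_1-x_2\in K$. The stochastic integrals cancel in the difference, so
\begin{equation}\label{D}
D_t:=e^{-tA}(X^1_t-X^2_t)=x_1-x_2+\int_0^te^{-rA}G\big[B(r,X^1_r)-B(r,X^2_r)\big]\,dr .
\end{equation}
Thus $D$ is an adapted $K$-valued process with $2N$-Lipschitz paths. In particular, almost surely, $X^1_t-X^2_t\in K$ and $|X^1_t-X^2_t|_K=|D_t|_K$ for all $t$.

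We shall use the Cameron--Martin formula (see \cite[Chapter 10]{DZ}) in the following form. Let $u\in L^2(0,t;U)$ be deterministic and let $\xi=\int_0^t\langle u(r),dW_r\rangle_U$. Then, for every bounded Borel $f:H\to\R$,
\begin{equation}\label{CM}
\E f\Big(S_{0,t}+\int_0^te^{(t-r)A}Gu(r)\,dr\Big)=\E\Big[f(S_{0,t})\,e^{\xi-\frac12\|u\|_{L^2}^2}\Big].
\end{equation}

\section{Examples}

We briefly recall the two applications in \cite[Section 3]{MP}. In both, $U=L^2(\cO)$ for a bounded domain $\cO$. For the wave equation \eqref{model}, $\cO=(0,1)$ and $\Lambda=-d^2/d\zeta^2$ with Dirichlet conditions. For the plate equation, $\cO\subset\R^2$ is smooth and $\Lambda=\Delta^2$ with clamped boundary conditions. In each case the $n$-th eigenvalue of $\Lambda$ is of order $n^2$, so Hypothesis \ref{H1} holds.

Let $b:[0,T]\times\cO\times\R\to\R$ be Borel, and suppose that
\[
|b(t,\zeta,y)-b(t,\zeta,\tilde y)|\le c_1|y-\tilde y|^\alpha,\qquad |b(t,\zeta,y)|\le c_2(\zeta),
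\]
with $\alpha\in(2/3,1)$, $c_1>0$ and $c_2\in L^2(\cO)$. By H\"older's inequality, $B(t,(y,z))=b(t,\cdot,y(\cdot))$ satisfies Hypothesis \ref{H2}.

\section{The transition semigroup of the linear equation}\label{sec:OU}

For bounded Borel $f:H\to\R$ let $P_tf(x)=\E f(e^{tA}x+S_{0,t})$. This is a Borel function of $(t,x)$. If $Y$ is $H$-valued and $\F_s$-measurable, independence gives
\begin{equation}\label{markov}
\E_sf(e^{(t-s)A}Y+S_{s,t})=P_{t-s}f(Y).
\end{equation}
We denote by $\nabla_k$ the derivative in the direction $k$. Recall $\beta$ from \eqref{beta}.

\begin{lemma}\label{OU}
Assume Hypothesis \ref{H1}, and let $f\in\cC$ and $t\in(0,T]$. For all $x\in H$ and $k\in K$ the derivative $\nabla_kP_tf(x)$ exists, and it is linear in $k$. Moreover,
\begin{align}
|P_tf(x+k)-P_tf(x)|&\le Ct^{-\beta}\,\|f\|_{\alpha,K}\,|k|_K,\qquad x\in H,\ k\in K,\label{lip}\\
\|\nabla_{Ga}P_tf\|_{\alpha,K}&\le Ct^{-1/2}\,\|f\|_{\alpha,K}\,|a|_U,\qquad a\in U.\label{grad}
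\end{align}
\end{lemma}

\begin{proof}
Let $k\neq0$ and let $u_k$ be the control of Lemma \ref{control}. Set
\[
Z=e^{tA}x+S_{0,t},\qquad \xi=\int_0^t\langle u_k(r),dW_r\rangle_U,\qquad \sigma=\|u_k\|_{L^2}>0 .
\]
By \eqref{CM} and \eqref{steer}, $P_tf(x+\lambda k)=\E[f(Z)e^{\lambda\xi-\lambda^2\sigma^2/2}]$ for $\lambda\in\R$. Hence
\begin{equation}\label{bismut}
\nabla_kP_tf(x)=\E\big[f(e^{tA}x+S_{0,t})\,\xi\big],
\end{equation}
which is linear in $k$ because $u_k$ is. Since $\xi$ does not depend on $x$ and $e^{tA}$ is an isometry of $K$, formula \eqref{bismut} gives $\|\nabla_kP_tf\|_{\alpha,K}\le\sigma\|f\|_{\alpha,K}$. For $k=Ga$ we have $\sigma\le Ct^{-1/2}|a|_U$ by \eqref{energy}, and \eqref{grad} follows.

By the It\^o isometry and \eqref{steer}, $\E[\xi Z]=e^{tA}k$. Therefore
\[
Z'=Z-\sigma^{-2}\xi\,e^{tA}k
\]
is uncorrelated with $\xi$. The pair $(Z',\xi)$ is Gaussian, so $Z'$ and $\xi$ are independent and $\E[f(Z')\xi]=0$. As $|Z-Z'|_K=\sigma^{-2}|\xi|\,|k|_K$ and $\E|\xi|^{1+\alpha}\le\sigma^{1+\alpha}$, we obtain
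\begin{equation}\label{gauss}
|\nabla_kP_tf(x)|=\big|\E[(f(Z)-f(Z'))\,\xi]\big|\le\|f\|_{\alpha,K}\,|k|_K^\alpha\,\sigma^{1-\alpha}.
\end{equation}
By \eqref{energy}, $\sigma\le Ct^{-3/2}|k|_K$. The mean value theorem for $\lambda\mapsto P_tf(x+\lambda k)$ now gives \eqref{lip}.
\end{proof}

\section{The conditional laws of two solutions}\label{sec:cond}

We begin with Duhamel's formula. The point to retain is that the function $g_r$ in the remainder belongs to the same space $\cC$ as $f$.

\begin{lemma}\label{duhamel}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $f\in\cC$ and $0\le s<t\le T$, and define
\[
g_r(x)=\nabla_{GB(r,x)}P_{t-r}f(x),\qquad r\in[s,t),\ x\in H.
\]
Then $g_r\in\cC$ and
\begin{equation}\label{g}
\|g_r\|_{\alpha,K}\le C(t-r)^{-1/2}\|f\|_{\alpha,K}.
\end{equation}
Moreover, for every mild solution $X$ and every $F\in\F_s$,
\begin{equation}\label{duh}
\E[1_Ff(X_t)]=\E[1_FP_{t-s}f(X_s)]+\int_s^t\E[1_Fg_r(X_r)]\,dr .
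\end{equation}
\end{lemma}

\begin{proof}
The function $(r,x)\mapsto g_r(x)$ is Borel, being a limit of difference quotients. For $k\in K$, put $a=B(r,x)$, $a'=B(r,x+k)$ and $h=P_{t-r}f$. Then
\[
g_r(x+k)-g_r(x)=\big[\nabla_{Ga'}h(x+k)-\nabla_{Ga'}h(x)\big]+\nabla_{G(a'-a)}h(x),
\]
so \eqref{g} follows from \eqref{grad} and \eqref{N}.

Let $\varphi(r)=\E[1_FP_{t-r}f(X_r)]$ for $r\in[s,t]$. If $s\le q\le r\le t$, then \eqref{flow} gives
\[
e^{(t-q)A}X_q+S_{q,t}=e^{(t-r)A}(X_r-I_{q,r})+S_{r,t}.
\]
Apply $f$ to both sides, integrate over $F$ and use \eqref{markov}. This yields $\varphi(q)=\E[1_FP_{t-r}f(X_r-I_{q,r})]$, that is,
\begin{equation}\label{incr}
\varphi(r)-\varphi(q)=\E\Big[1_F\big(P_{t-r}f(X_r)-P_{t-r}f(X_r-I_{q,r})\big)\Big].
\end{equation}
Recall that $|I_{q,r}|_K\le N(r-q)$. Taking $r=t$ and using $f\in\cC$, we see that $\varphi$ is continuous at $t$. Using \eqref{lip}, we see that $\varphi$ is Lipschitz on $[s,t']$ for every $t'<t$.

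Now apply Lebesgue's differentiation theorem to the bounded $K$-valued function $p\mapsto e^{-pA}GB(p,X_p)$, and then Fubini's theorem. For almost every $r\in(s,t)$ we have, almost surely,
\[
I_{q,r}=(r-q)\,GB(r,X_r)+o(r-q)\quad\text{in $K$, as }q\uparrow r.
\]
By \eqref{lip}, dropping the term $o(r-q)$ changes $P_{t-r}f(X_r-I_{q,r})$ only by $o(r-q)$. Divide \eqref{incr} by $r-q$ and let $q\uparrow r$. The integrand stays bounded, again by \eqref{lip}, so $\varphi'(r)=\E[1_Fg_r(X_r)]$ for almost every $r$. Integrating over $[s,t']$ and letting $t'\uparrow t$ gives \eqref{duh}.
\end{proof}

\begin{proposition}\label{weak}
Assume Hypotheses \ref{H1} and \ref{H2}. There is $\delta>0$, depending only on $T,\alpha,\Lambda,N$, with the following property. If $X^1,X^2,D$ are as in \eqref{D}, $0\le s<t\le T$ and $t-s\le\delta$, then almost surely
\begin{equation}\label{weakest}
\big|\E_s[B(t,X^1_t)-B(t,X^2_t)]\big|_U\le C(t-s)^{-\beta}\,|D_s|_K .
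\end{equation}
\end{proposition}

\begin{proof}
Fix $s<T$ and $F\in\F_s$. Let $M$ be the smallest constant such that
\[
\big|\E\big[1_F(f(X^1_t)-f(X^2_t))\big]\big|\le M(t-s)^{-\beta}\|f\|_{\alpha,K}
\]
for all $f\in\cC$ and all $t\in(s,(s+\delta)\wedge T]$. It is finite, since $M\le2\delta^\beta$.

Let $\|f\|_{\alpha,K}\le1$, write \eqref{duh} for $X^1$ and for $X^2$, and subtract. We bound the first term by \eqref{lip}. We bound the integral by the definition of $M$, applied to $g_r$, together with \eqref{g}. The result is
\[
\big|\E\big[1_F(f(X^1_t)-f(X^2_t))\big]\big|\le\frac{C\,\E[1_F|D_s|_K]}{(t-s)^{\beta}}+CM\int_s^t\frac{dr}{(t-r)^{1/2}(r-s)^{\beta}}.
\]
Since $\beta<1/2$, the last integral is at most $\pi(t-s)^{1/2-\beta}$. Hence
\[
M\le C\,\E[1_F|D_s|_K]+C\pi\delta^{1/2}M.
\]
Choose $\delta$ with $C\pi\delta^{1/2}\le1/2$. Then $M\le2C\,\E[1_F|D_s|_K]$. As $F\in\F_s$ is arbitrary, for each $f\in\cC$ we have, almost surely,
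\[
\big|\E_s[f(X^1_t)-f(X^2_t)]\big|\le2C(t-s)^{-\beta}\,\|f\|_{\alpha,K}\,|D_s|_K .
\]
Apply this to $f=\langle B(t,\cdot),a\rangle_U$, with $a$ in a countable dense subset of the unit ball of $U$. These functions satisfy $\|f\|_{\alpha,K}\le N$, and the supremum over $a$ gives \eqref{weakest}.
\end{proof}

\section{Strong uniqueness and Lipschitz dependence}\label{sec:uniq}

The next lemma is a Gronwall inequality for conditional increments. Its proof is the dyadic argument of \cite{Le}, which in this case needs only Pythagoras' theorem.

\begin{lemma}\label{gronwall}
Let $(D_t)_{t\in[0,T]}$ be an adapted $K$-valued process with $\|D_0\|_2<\infty$ and $\|D_t-D_s\|_2\le L|t-s|$ for some $L$. Suppose that, for some $\gamma>1/2$ and $\Gamma,\delta>0$,
\begin{equation}\label{cond}
\|\E_s(D_t-D_s)\|_2\le\Gamma(t-s)^\gamma\,\|D_s\|_2\qquad\text{whenever }0\le t-s\le\delta .
\end{equation}
Then $\sup_{t\in[0,T]}\|D_t\|_2\le c\,\|D_0\|_2$, where $c$ depends only on $\gamma,\Gamma,\delta$ and $T$.
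\end{lemma}

\begin{proof}
Fix $s<t$ with $\ell=t-s\le\delta$, and let $m=\sup_{r\in[s,t]}\|D_r\|_2<\infty$. For $n\ge0$ put $t_i=s+i\ell2^{-n}$ and
\[
J_n=\sum_{i=0}^{2^n-1}\E_{t_i}(D_{t_{i+1}}-D_{t_i}).
\]
If $r_i$ is the midpoint of $[t_i,t_{i+1}]$, then
\[
D_t-D_s-J_n=\sum_{i=0}^{2^n-1}(1-\E_{t_i})(D_{t_{i+1}}-D_{t_i}),\qquad
J_{n+1}-J_n=\sum_{i=0}^{2^n-1}(1-\E_{t_i})\,\E_{r_i}(D_{t_{i+1}}-D_{r_i}).
\]
In each sum the $i$-th term is $\F_{t_{i+1}}$-measurable and is annihilated by $\E_{t_i}$, so the terms are orthogonal in $L^2(\Omega;K)$. Also, $1-\E_{t_i}$ is a contraction of that space. For the first sum this gives $\|D_t-D_s-J_n\|_2\le L\ell2^{-n/2}\to0$. For the second, \eqref{cond} gives
\[
\|J_{n+1}-J_n\|_2\le2^{n/2}\,\Gamma\,(\ell2^{-n-1})^\gamma\,m .
\]
Finally $\|J_0\|_2\le\Gamma\ell^\gamma m$. Summing over $n$, with $\kappa=\sum_{n\ge0}2^{-n(\gamma-1/2)}<\infty$, we find
\begin{equation}\label{sewn}
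\|D_t-D_s\|_2\le\kappa\Gamma(t-s)^\gamma\sup_{r\in[s,t]}\|D_r\|_2,\qquad0\le t-s\le\delta .
\end{equation}
Choose $\eta\in(0,\delta]$ with $\kappa\Gamma\eta^\gamma\le1/2$. By \eqref{sewn}, the supremum of $\|D_r\|_2$ over $[s,(s+\eta)\wedge T]$ is at most $2\|D_s\|_2$. The claim follows with $c=2^{\lceil T/\eta\rceil}$.
\end{proof}

\begin{theorem}[Masiero--Priola]\label{main}
Under Hypotheses \ref{H1} and \ref{H2}, equation \eqref{eq} has the pathwise uniqueness property for every initial condition $x\in H$.

More generally, let $X^1$ and $X^2$ be mild solutions on the same stochastic basis and with the same Wiener process, starting from $x_1,x_2\in H$ with $x_1-x_2\in K$. Then, almost surely, $X^1_t-X^2_t\in K$ for all $t\in[0,T]$, and
\begin{equation}\label{final}
\sup_{t\in[0,T]}\E|X^1_t-X^2_t|_K^2\le c_T\,|x_1-x_2|_K^2,
\end{equation}
where $c_T$ depends only on $T,\alpha,\Lambda$ and $N$.
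\end{theorem}

\begin{proof}
We saw after \eqref{D} that $X^1-X^2$ stays in $K$, that $|X^1_t-X^2_t|_K=|D_t|_K$, and that $D$ has $2N$-Lipschitz paths. By \eqref{D} and Proposition \ref{weak}, for $0\le t-s\le\delta$,
\[
\|\E_s(D_t-D_s)\|_2\le\int_s^t\big\|e^{-rA}G\,\E_s[B(r,X^1_r)-B(r,X^2_r)]\big\|_2\,dr\le C(t-s)^{1-\beta}\|D_s\|_2 .
\]
Since $1-\beta>1/2$, Lemma \ref{gronwall} applies and gives \eqref{final}. If $x_1=x_2$, then $X^1_t=X^2_t$ almost surely for each $t$. Both processes are continuous, so they are indistinguishable.
\end{proof}

\begin{remark}
The proof gives slightly more than is stated in \cite{MP}.

(i) We used only that $B$ is Borel and satisfies \eqref{N}. Thus H\"older continuity along $K$, with respect to the energy norm, is enough.

(ii) The supremum in \eqref{final} can be moved inside the expectation. Indeed, \eqref{sewn} and \eqref{final} give $\|D_t-D_s\|_2\le C|t-s|^{1-\beta}|x_1-x_2|_K$ for all $s,t\in[0,T]$. By continuity of the paths,
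\[
\sup_{t\in[0,T]}|D_t-D_0|_K\le\sum_{n\ge0}\ \max_{0\le i<2^n}\big|D_{(i+1)T2^{-n}}-D_{iT2^{-n}}\big|_K ,
\]
and the $n$-th term has $L^2(\Omega)$ norm at most $C2^{-n(1/2-\beta)}|x_1-x_2|_K$.
\end{remark}

\begin{remark}
Strong existence follows from Theorem \ref{main} in the same way as in \cite{MP}. Since $B$ is bounded, Girsanov's theorem provides a weak mild solution for each $x\in H$. By the Yamada--Watanabe theorem of \cite{On}, weak existence and pathwise uniqueness imply that a mild solution exists on every stochastic basis carrying a cylindrical Wiener process in $U$.
\end{remark}

\appendix
\section{Appendix: an explicit control for the wave equation}

The energy bounds below are known; see \cite[Theorem A.1]{MP} and the references there. We obtain both at once by the standard device of multiplying a free solution by a cut-off in time.

\begin{lemma}\label{control}
Assume Hypothesis \ref{H1} and let $t\in(0,T]$. There is a linear map $k\mapsto u_k$ from $K$ to $L^2(0,t;U)$ such that, for all $k\in K$ and $a\in U$,
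\begin{gather}
\int_0^te^{(t-r)A}Gu_k(r)\,dr=e^{tA}k,\label{steer}\\
\|u_k\|_{L^2}\le Ct^{-3/2}|k|_K,\qquad\|u_{Ga}\|_{L^2}\le Ct^{-1/2}|a|_U.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Write $e^{rA}k=(y(r),z(r))$, so that $y'=z$ in $U$ and $z'=-\Lambda y$ in $V'$. Let $\chi(r)=3(r/t)^2-2(r/t)^3$. Then $\chi(0)=\chi'(0)=\chi'(t)=0$ and $\chi(t)=1$. Define
\[
u_k=\chi''y+2\chi'z,\qquad w=(\chi y,\ \chi z+\chi'y).
\]
The function $w$ belongs to $C([0,t];K)\cap C^1([0,t];H)$ and satisfies $w'=Aw+Gu_k$, with $w(0)=0$ and $w(t)=e^{tA}k$. Variation of constants gives \eqref{steer}.

On $[0,t]$ we have $|z(r)|_U\le|k|_K$, and hence $|y(r)|_U\le|y(0)|_U+t|k|_K$. Also $|\chi'|\le3/(2t)$ and $|\chi''|\le6/t^2$. Therefore
\[
\|u_k\|_{L^2}\le6\,t^{-3/2}|y(0)|_U+9\,t^{-1/2}|k|_K .
\]
Since $|y(0)|_U\le C|k|_K$ in general, and $y(0)=0$ when $k=Ga$, both bounds in \eqref{energy} follow.
\end{proof}

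\end{document}
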